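\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Cmax}{C^*_{\max}}
\newcommand{\Ce}{C^*_e}
\newcommand{\Lat}{\textup{C$^*$-Lat}}
\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\spec}{\operatorname{sp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

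\begin{document}

\title{Analytic continuation in the lattice of C*-covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which lattices are lattices of C*-covers. We prove that, for every separable operator algebra, the primitive ideals of the maximal C*-cover can be moved to the Shilov boundary through primitive ideals, in arbitrarily small steps and with a uniform modulus. The proof rests on an analogue for primitive ideals of Rellich's theorem on eigenvalue curves. This restriction on the lattice does not follow from any homotopy property, since it excludes the ideal lattice of a contractible subhomogeneous C*-algebra. We deduce that a separable C*-algebra $C_0(X)$ embeds in the centre of a Shilov ideal exactly when the one-point compactification of $X$ is a continuous image of the Cantor fan. We also show that the closed subsets of a smooth manifold form a lattice of C*-covers exactly when no component of the manifold is compact.
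\end{abstract}

\maketitle

\section{Introduction}

Which complete lattices arise from the C*-algebras that an operator algebra can generate? They are all dual to ideal lattices of C*-algebras, but which ideal lattices appear? Is there any restriction beyond the fact that every C*-cover can be deformed to the C*-envelope?

The C*-covers of an operator algebra $A$ form a complete lattice $\Lat(A)$ by the work of Hamidi \cite{Hamidi} and Thompson \cite{Thompson}. This lattice was studied as an invariant by Humeniuk and Ramsey \cite{HumRam}. It is the lattice of closed subsets of
\[
X_A=\Prim(I_A),
\]
where $I_A$ is the Shilov ideal of $A$ in $\Cmax(A)$. Thus $X_A$ is the part of the primitive ideal space of the maximal C*-cover that lies off the Shilov boundary. For separable $A$ the lattice and the space determine each other, and we say that a space \textit{occurs} if it is homeomorphic to $X_A$ for some separable $A$.

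Humeniuk, Ramsey and Scherer \cite{HRS} recently proved that, for separable $A$, the lattice has one element or continuum many. They also showed that the lattice is path connected in a natural topology and that elements of $I_A$ have connected spectrum. All three conclusions come from a homotopy between a faithful representation of $I_A$ and the zero representation. The topological content of such a homotopy is known. Gabe \cite{Gabe} proved that a separable exact C*-algebra embeds in the cone over $\mathcal O_2$ if and only if its primitive ideal space has no non-empty compact open subset. One might therefore expect every primitive ideal space without such subsets to occur.

We show that this is far from true. The homotopy in \cite{HRS} is polynomial on $A$, and this has consequences that a continuous homotopy does not have. After the preliminaries in Section \ref{sec:background}, we prove in Section \ref{sec:continuation} that primitive ideals can be continued along any analytic family of representations of a C*-algebra (Theorem \ref{thm:continuation}). Rellich's theorem \cite{Kato} follows eigenvalues and eigenvectors along an analytic family of self-adjoint matrices. In our setting the representations may have no irreducible summands at all, and what we follow is a primitive ideal. In Section \ref{sec:chains} this gives our main result. Write $U\Subset V$ for open sets with a compact set between them.

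\vskip 6pt
\noindent{\bf Theorem \ref{thm:main}.} \textit{Let $A$ be a separable operator algebra. There are numbers $\delta(U,V)>0$, one for each pair $U\Subset V$ in $X_A$, with the following property. For every $x\in X_A$ and $\varepsilon>0$ there are times $0=t_0<\dots<t_n=1$, with gaps at most $\varepsilon$, and points $x=x_0,x_1,\dots,x_n=\infty$ of $X_A\cup\{\infty\}$, such that}
\[
x_i\in U,\quad 0<t_l-t_i<\delta(U,V)\quad\Longrightarrow\quad x_l\in V .
\]
\vskip 6pt

This is a condition on the lattice alone, and it involves no assumption on $\Cmax(A)$. It already excludes the primitive ideal space of the contractible C*-algebra
\[
\{f\in C_0((0,1],M_2)\ |\ f(t)\text{ is diagonal for }t\le\tfrac12\}.
\]

In Section \ref{sec:occur} we turn to existence. Every open subset of $\Prim(B)\times[0,1)$ occurs, for any separable C*-algebra $B$, and this settles the question for manifolds.

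\vskip 6pt
\noindent{\bf Theorem \ref{thm:manifold}.} \textit{The lattice of closed subsets of a smooth manifold $M$ is the lattice of C*-covers of a separable operator algebra if and only if $M$ has no compact component.}
\vskip 6pt

In Section \ref{sec:fan} we combine the two directions and determine all proper Hausdorff images of the spaces $X_A$. The Cantor fan is the cone over the Cantor set. Its continuous images are the uniformly pathwise connected continua of Kuperberg \cite{Kuperberg}.

\vskip 6pt
\noindent{\bf Theorem \ref{thm:fan}.} \textit{For a second countable locally compact Hausdorff space $X$, the following are equivalent.
\begin{enumerate}
\item There are a separable operator algebra $A$ and a proper continuous surjection $X_A\to X$.
\item $C_0(X)$ embeds in the centre of the Shilov ideal of a separable operator algebra.
\item The one-point compactification of $X$ is a continuous image of the Cantor fan.
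\end{enumerate}}
\vskip 6pt

For instance, no space obtained by removing a point from the topologist's sine curve, the Warsaw circle, the dyadic solenoid or the pseudo-arc occurs. We do not obtain a complete list of the spaces that occur, and we end with the simplest case left undecided.

\section{Background}\label{sec:background}

Operator algebras are unital and norm closed, and their representations are unital completely contractive homomorphisms. Ideals of C*-algebras are closed and two-sided.

\subsection{Primitive ideals}

We use the following standard facts about a C*-algebra $J$; see \cite[Chapter 4]{Pedersen}. The open subsets $V$ of $\Prim(J)$ correspond to the ideals
\[
J(V)=\{y\in J\ |\ y\in P\text{ for all }P\in\Prim(J)\setminus V\}.
\]
For $0\neq y\in J$, the function $P\mapsto\|y+P\|$ is lower semicontinuous and has maximum $\|y\|$. The set where it is at least $c$ is compact for every $c>0$. Every point of $\Prim(J)$ has a base of compact neighbourhoods.

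If $J$ is a hereditary subalgebra of $D$, then $P\mapsto P\cap J$ identifies the open set of primitive ideals of $D$ not containing $J$ with $\Prim(J)$. This identification preserves $\|y+P\|$ for $y\in J$. In particular, a C*-algebra and a full corner of it have the same primitive ideal space.

Primitive ideals are prime, and the converse holds in separable C*-algebras. In the separable case the space $\Prim(J)$ is therefore determined by its lattice of closed sets.

\subsection{C*-covers}

A \textit{C*-cover} of $A$ is a C*-algebra together with a completely isometric representation of $A$ that generates it. The largest cover $\Cmax(A)$ is characterized by the fact that every representation of $A$ extends to it \cite{Blecher,BLM}. The smallest is the C*-envelope $\Ce(A)$ \cite{Arveson,Hamana}. The \textit{Shilov ideal} $I_A$ is the kernel of $\Cmax(A)\to\Ce(A)$. The ideals contained in $I_A$ are the \textit{boundary ideals}, that is, those whose quotient map is completely isometric on $A$.

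By \cite[Theorem 3.3]{Thompson}, $J\mapsto\Cmax(A)/J$ is an order-reversing bijection from the boundary ideals onto $\Lat(A)$. Hence $\Lat(A)$ is isomorphic to the lattice of closed subsets of $X_A=\Prim(I_A)$. For separable $A$, the points of $X_A$ correspond to the covers, other than the envelope, that are not the join of two strictly smaller covers.

\subsection{Analytic families}

Let $D$ be a unital C*-algebra and let $\sigma_t:D\to\B(K)$, $t\in[0,1]$, be unital $*$-homomorphisms. Call $y\in D$ \textit{entire} if $t\mapsto\sigma_t(y)$ extends to an entire function $z\mapsto y(z)$ with values in $\B(K)$. Such an extension is unique. The entire elements form a unital $*$-subalgebra, with $y^*(z)=y(\bar z)^*$, which is closed under the exponential function.

We call $(\sigma_t)$ an \textit{analytic family} if the entire elements are dense in $D$. In that case $t\mapsto\sigma_t(y)$ is norm continuous for every $y\in D$.

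The next lemma is the construction in the proof of \cite[Theorem 5.4]{HRS}, which is based on an argument of Katsnelson \cite{Katsnelson}.

\begin{lemma}\label{lem:twist}
For every operator algebra $A$ there is an analytic family $(\sigma_t)$ on $\Cmax(A)$ such that $\sigma_0$ is faithful and $\sigma_1(I_A)=0$.
\end{lemma}

\begin{proof}
Represent $\Cmax(A)$ faithfully and unitally on $H$, and let $\rho$ be the restriction to $A$. By the theorems of Arveson and Stinespring, $\rho$ dilates to a unital $*$-representation $\pi$ of $\Ce(A)$ on some $K\supseteq H$. By Sarason's lemma \cite{Sarason}, there is a decomposition $K=H_1\oplus H\oplus H_2$ in which each $\pi(a)$, $a\in A$, is upper triangular with middle entry $\rho(a)$. Let $\pi_0(a)$, $\pi_1(a)$ and $\pi_2(a)$ be its diagonal and its first and second superdiagonals, and put
\[
\sigma_z(a)=\pi_0(a)+z\pi_1(a)+z^2\pi_2(a).
\]
For $|z|=1$ this is unitarily equivalent to $\pi|_A$. By the maximum principle, it is a representation of $A$ whenever $|z|\le1$. Extend $\sigma_t$ to $\Cmax(A)$ for $t\in[0,1]$. The elements of $A$ are entire, so the family is analytic. Finally, $\rho$ is a direct summand of $\sigma_0|_A$, and $\sigma_1$ factors through $\Ce(A)$.
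\end{proof}

We also need the two-constants theorem \cite[Section 4.3]{Ransford}. Let $\theta\in(0,1)$ be the harmonic measure of $[\frac12,1]$ at the point $0$ in the domain $\{|z|<2\}\setminus[\frac12,1]$. If $F:\bbC\to\B(K)$ is entire, $t\in\bbR$ and $r>0$, then
\begin{equation}\label{eq:two}
\|F(t)\|\le\Big(\max_{s\in[t+r/2,\,t+r]}\|F(s)\|\Big)^{\theta}\Big(\max_{|z-t|\le2r}\|F(z)\|\Big)^{1-\theta}.
\end{equation}
This follows from the scalar case by applying linear functionals.

\section{Continuation of prime ideals}\label{sec:continuation}

Throughout this section $(\sigma_t)$ is an analytic family on a unital C*-algebra $D$, which need not be separable. If $y$ is entire and $\Delta$ is a closed disc with real centre, put
\[
\|y\|_\Delta=\max_{z\in\Delta}\|y(z)\|.
\]
This seminorm is submultiplicative, and $\|y^*\|_\Delta=\|y\|_\Delta$.

Continuity of the family shows that a spectral value of $\sigma_t(y)$ stays close to the spectrum of $\sigma_s(y)$ when $s$ is close to $t$. Suppose now that spectral values of several elements are all attained in one irreducible representation at time $t$. We want them to be nearly attained in one irreducible representation at time $s$.

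We detect spectral values with Gaussians and propagate them with \eqref{eq:two}. This idea is borrowed from the microlocal proofs of Holmgren's uniqueness theorem; see \cite{Sjostrand}. The difficulty is that the elements witnessing primeness are not under our control. The following lemma makes their contribution negligible.

\begin{lemma}\label{lem:witness}
Let $P$ be a prime ideal of $D$ and let $\Delta$ be a closed disc with real centre. Let $g_1,g_2,\dots$ be entire positive contractions with $\|g_j+P\|=1$ and $\|g_j\|_\Delta\le e^{c_j}$. Then there are entire positive contractions $h_k$ and positive integers $n_k$ such that, writing $u_k(J)=\|h_k+J\|^{1/n_k}$ for an ideal $J$ of $D$, we have for all $k$:
\begin{enumerate}
\item $u_{k+1}(J)\le u_k(J)\le\|g_k+J\|$ for every $J$;
\item $u_k(P)>e^{-1}$;
\item $\|h_k\|_\Delta^{1/n_k}<\exp(1+c_1+\dots+c_k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
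Start with $h_1=g_1$ and $n_1=1$. Suppose that $h=h_k$ and $n=n_k$ have been chosen, and write $g=g_{k+1}$ and $\beta=\|h+P\|>0$. By (2) there is $\alpha\in(0,1)$ with $\alpha^2u_k(P)>e^{-1}$.

Choose continuous functions $\varphi,\psi:[0,1]\to[0,1]$ such that $\varphi$ vanishes on $[0,\alpha\beta]$, $\psi$ vanishes on $[0,\alpha]$, and $\varphi(\beta)=\psi(1)=1$. Neither $\varphi(h)$ nor $\psi(g)$ lies in $P$. Since $P$ is prime and the entire elements are dense, there is an entire contraction $d$ with
\[
\gamma=\|\varphi(h)\,d\,\psi(g)+P\|>0 .
\]
For a positive integer $m$, to be fixed below, put
\[
x=h^m\,d\,g^{mn},\qquad h_{k+1}=x^*x,\qquad n_{k+1}=2mn .
\]
For every ideal $J$ we have
\[
u_{k+1}(J)=\|x+J\|^{1/(mn)}\le u_k(J)\,\|g+J\| .
\]
Both factors are at most $1$, so (1) holds.

By the functional calculus, $\varphi(h)=a\,h^m$ and $\psi(g)=g^{mn}\,b$ for some $a,b\in D$ with $\|a\|\le(\alpha\beta)^{-m}$ and $\|b\|\le\alpha^{-mn}$. Hence $\|x+P\|\ge\gamma(\alpha\beta)^m\alpha^{mn}$, and so
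\[
u_{k+1}(P)\ge\gamma^{1/(mn)}\,\alpha^2\,u_k(P).
\]
We also have
\[
\|h_{k+1}\|_\Delta^{1/n_{k+1}}\le\|x\|_\Delta^{1/(mn)}\le\|d\|_\Delta^{1/(mn)}\,\|h\|_\Delta^{1/n}\,e^{c_{k+1}} .
\]
Neither $\gamma$ nor $d$ depends on $m$. Thus (2) and (3) hold for $k+1$ when $m$ is large enough.
\end{proof}

\begin{theorem}\label{thm:continuation}
Let $y_1,y_2,\dots$ be self-adjoint entire elements of $D$. There are constants $L_j$ with the following property. Suppose that $0\le t<t+r\le1$, that $P$ is a prime ideal containing $\ker\sigma_t$, and that $\lambda_j\in\spec(y_j+P)$ for all $j$. Then there are $s\in[t+r/2,\,t+r]$ and a prime ideal $Q$ containing $\ker\sigma_s$ such that
\[
\dist\big(\lambda_j,\spec(y_j+Q)\big)\le L_j\,r\qquad\text{for all }j.
\]
\end{theorem}

\begin{proof}
Put
\[
M_j=1+\max_{|z|\le3}\|y_j'(z)\|,\qquad L_j=(6\cdot2^j/\theta)^{1/2}M_j .
\]
Let $S=[t+r/2,\,t+r]$ and $\Delta=\{|z-t|\le2r\}$, and note that $\Delta\subseteq\{|z|\le3\}$. Define
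\[
g_j=\exp\left(-\frac{(y_j-\lambda_j)^2}{2^jM_j^2r^2}\right).
\]
These are entire positive contractions, and $\|g_j+P\|=1$.

Let $z\in\Delta$ and write $y_j(z)-\lambda_j=B+iC$ with $B$ and $C$ self-adjoint. Since $y_j(\re z)$ is self-adjoint, $\|C\|\le M_j|\im z|\le2M_jr$. Therefore
\[
\re\big(-(B+iC)^2\big)=C^2-B^2\le4M_j^2r^2 .
\]
An operator $T$ with $\re T\le c$ satisfies $\|e^T\|\le e^c$, so $\|g_j\|_\Delta\le\exp(4\cdot2^{-j})$. Let $h_k$, $n_k$ and $u_k$ be given by Lemma \ref{lem:witness} with $c_j=4\cdot2^{-j}$. Then $\|h_k\|_\Delta\le e^{5n_k}$.

We first find $s$. Since $P\supseteq\ker\sigma_t$, inequality \eqref{eq:two} gives
\[
e^{-n_k}<\|h_k+P\|\le\|\sigma_t(h_k)\|\le\Big(\max_{s\in S}\|\sigma_s(h_k)\|\Big)^{\theta}e^{5n_k}.
\]
With $\kappa=e^{-6/\theta}$, it follows that the sets
\[
S_k=\{s\in S\ |\ \|\sigma_s(h_k)\|\ge\kappa^{n_k}\}=\{s\in S\ |\ u_k(\ker\sigma_s)\ge\kappa\}
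\]
are non-empty. They are compact, and they decrease by Lemma \ref{lem:witness}(1). Choose $s$ in their intersection.

Next we find $Q$. Consider the ideals $J\supseteq\ker\sigma_s$ such that $u_k(J)\ge\kappa$ for all $k$. One of them is $\ker\sigma_s$. For a chain of ideals $(J_\alpha)$ and $h\in D$ we have
\[
\Big\|h+\overline{\textstyle\bigcup_\alpha J_\alpha}\Big\|=\inf_\alpha\|h+J_\alpha\| .
\]
So Zorn's lemma provides a maximal such ideal $Q$, and clearly $Q\neq D$.

If $Q$ were not prime, then $Q=J_1\cap J_2$ for two strictly larger ideals. By maximality, and because $u_k$ decreases in $k$, both $u_k(J_1)$ and $u_k(J_2)$ would be less than $\kappa$ for large $k$. This is impossible, since $u_k(Q)=\max\{u_k(J_1),u_k(J_2)\}$. Thus $Q$ is prime.

Finally, for each $j$,
\[
e^{-6/\theta}\le u_j(Q)\le\|g_j+Q\|=\exp\left(-\frac{\dist(\lambda_j,\spec(y_j+Q))^2}{2^jM_j^2r^2}\right),
\]
which is the required estimate.
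\end{proof}

The constants $L_j$ depend only on the family and the sequence $(y_j)$, and not on $P$, $t$ or $r$. This is what allows the theorem to be iterated.

\section{Chains to the Shilov boundary}\label{sec:chains}

Let $X$ be a topological space and let $\infty$ be a point outside $X$. A \textit{chain from} $x\in X$ consists of times $0=t_0<\dots<t_n=1$ and points $x_i\in X\cup\{\infty\}$, with $x_0=x$ and $x_n=\infty$. Its \textit{mesh} is $\max_i(t_{i+1}-t_i)$. For open sets $U,V\subseteq X$, we write $U\Subset V$ if $U\subseteq C\subseteq V$ for some compact set $C$.

\begin{definition}
The space $X$ is \textit{uniformly chained to infinity} if there are numbers $\delta(U,V)>0$, one for each pair $U\Subset V$, with the following property. From every $x\in X$ there are chains of arbitrarily small mesh which satisfy, for all pairs $U\Subset V$,
\begin{equation}\label{eq:chain}
x_i\in U,\quad 0<t_l-t_i<\delta(U,V)\quad\Longrightarrow\quad x_l\in V .
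\end{equation}
\end{definition}

\begin{theorem}\label{thm:main}
If $A$ is a separable operator algebra, then $X_A$ is uniformly chained to infinity.
\end{theorem}

\begin{proof}
Write $D=\Cmax(A)$ and $I=I_A$, and regard $X_A$ as an open subset of $\Prim(D)$. Let $(\sigma_t)$ be the family from Lemma \ref{lem:twist}. Squares of self-adjoint entire elements are dense in the positive cone of $D$. So we may choose a sequence $(y_j)$ of positive entire elements that is dense in this cone. Let $L_j$ be the constants from Theorem \ref{thm:continuation}.

We first define $\delta(U,V)$. Let $U\subseteq C\subseteq V\subseteq X_A$ with $C$ compact. By compactness and lower semicontinuity, there are positive elements $a_1,\dots,a_p\in I(V)$ such that
\[
\max_q\|a_q+P\|>3\qquad\text{for all }P\in C .
\]
Choose indices $j(q)$ with $\|a_q-y_{j(q)}\|<1$. Since $\sigma_1(a_q)=0$, there is $\delta=\delta(U,V)>0$ such that, for all $q$,
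\begin{equation}\label{eq:delta}
2L_{j(q)}\delta<1,\qquad\text{and}\qquad\|\sigma_t(a_q)\|<3\ \text{ whenever }t>1-\delta .
\end{equation}

Now fix $x\in X_A$ and $\varepsilon\in(0,1)$. Put $t_0=0$ and $P_0=x$, which contains $\ker\sigma_0=0$. Suppose that we have $t_i\le1-\varepsilon$ and a primitive ideal $P_i\supseteq\ker\sigma_{t_i}$. Apply Theorem \ref{thm:continuation} with $r=\varepsilon$ and $\lambda_j=\|y_j+P_i\|$. We obtain $t_{i+1}\in[t_i+\varepsilon/2,\,t_i+\varepsilon]$ and a prime ideal $P_{i+1}\supseteq\ker\sigma_{t_{i+1}}$ such that
\[
\|y_j+P_{i+1}\|\ge\|y_j+P_i\|-L_j\varepsilon\ge\|y_j+P_i\|-2L_j(t_{i+1}-t_i)
\]
for all $j$. As $D$ is separable, $P_{i+1}$ is primitive. The process stops at some $t_m\in(1-\varepsilon,1]$, and summing gives
\begin{equation}\label{eq:persist}
\|y_j+P_l\|\ge\|y_j+P_i\|-2L_j(t_l-t_i)\qquad(i<l\le m).
\end{equation}
Put $x_i=P_i$ if $P_i\in X_A$, and $x_i=\infty$ otherwise. If $t_m=1$, then $P_m\supseteq\ker\sigma_1\supseteq I$, so $x_m=\infty$. If $t_m<1$, append $t_{m+1}=1$ and $x_{m+1}=\infty$. Either way we have a chain from $x$ of mesh at most $\varepsilon$.

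It remains to verify \eqref{eq:chain}. Suppose that $x_i\in U$ and $0<t_l-t_i<\delta(U,V)$. For some $q$ we have
\[
\|\sigma_{t_i}(a_q)\|\ge\|a_q+P_i\|>3 .
\]
By \eqref{eq:delta}, $t_i\le1-\delta$. Hence $t_l<1$, and so $l\le m$. Now $\|y_{j(q)}+P_i\|>2$, so \eqref{eq:persist} and \eqref{eq:delta} give $\|y_{j(q)}+P_l\|>1$. Therefore $a_q\notin P_l$. Since $a_q\in I(V)$, this means that $x_l=P_l\in V$.
\end{proof}

The following consequence is easy to test. The case $p=1$ says that $X_A$ has no non-empty compact open subset. The other cases have no such explanation.

\begin{corollary}\label{cor:trap}
Let $A$ be a separable operator algebra and let $U_k\Subset V_k$, $1\le k\le p$, be open subsets of $X_A$. If $\bigcap_kU_k=\bigcap_kV_k$, then this set is empty.
\end{corollary}

\begin{proof}
Call the set $T$. Consider a chain that satisfies \eqref{eq:chain} and has mesh less than every $\delta(U_k,V_k)$. If $x_i\in T$, then $x_{i+1}\in T$. Such a chain ends at $\infty$, so it cannot start in $T$.
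\end{proof}

\begin{example}\label{ex:split}
Let
\[
J=\{f\in C_0((0,1],M_2)\ |\ f(t)\text{ is diagonal for }t\le\tfrac12\}.
\]
The endomorphisms $f\mapsto f(s\,\cdot\,)$, $s\in[0,1]$, contract $J$ to zero. This homotopy is even Lipschitz on a dense $*$-subalgebra. The space $\Prim(J)$ consists of an interval $T=(\frac12,1]$ of two-dimensional representations and two intervals $(0,\frac12]$ of characters. For $k=1,2$, let $f_k(t)=te_{kk}$ and
\[
U_k=\{P\ |\ \|f_k+P\|>\tfrac14\},\qquad V_k=\{P\ |\ \|f_k+P\|>0\}.
\]
Then $U_k\Subset V_k$. Each character annihilates $f_1$ or $f_2$, so
\[
U_1\cap U_2=V_1\cap V_2=T .
\]
By Corollary \ref{cor:trap}, $\Prim(J)$ does not occur. Thus no Shilov ideal of a separable operator algebra has the same ideal lattice as $J$. In particular, analyticity cannot be weakened to a Lipschitz condition in Section \ref{sec:continuation}.

Informally, an analytic family of irreducible representations may split at an isolated time, but not along a whole interval. A single splitting does happen: the Shilov ideal of the upper triangular $2\times2$ matrices consists of functions on $[0,1)$ that are required to be diagonal only at $0$.
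\end{example}

\begin{remark}
Theorem \ref{thm:main} also holds for a separable operator system $S$, with the universal C*-algebra $C^*_u(S)$ in place of $\Cmax(A)$. Take a faithful unital representation $\rho$ of $C^*_u(S)$ and a unital representation $\pi$ of $\Ce(S)$ on the same Hilbert space. The extensions of the maps $(1-t)\rho|_S+t\pi|_S$ then replace the family in Lemma \ref{lem:twist}.
\end{remark}

\section{Spaces that occur}\label{sec:occur}

We begin by showing that an open subset of a space that occurs also occurs. The construction is a relative version of the $c_0$-sum in \cite[Theorem 3.8]{HRS}, which is used there to make the Shilov ideal vanish.

\begin{proposition}\label{prop:ideal}
Let $A_0$ be a separable operator algebra and let $J$ be a boundary ideal in $\Cmax(A_0)$. Then there is a separable operator algebra $A$ with $I_A\cong J$.
\end{proposition}

\begin{proof}
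Let $D=\Cmax(A_0)$ and let $q:D\to D/J$ be the quotient map. Put
\[
E=\{(d,(b_n))\in D\oplus\ell^\infty(D/J)\ |\ b_n\to q(d)\},\qquad A=\{(d,(b_n))\in E\ |\ d\in A_0\}.
\]
Then $A$ is a separable operator algebra containing the ideal $N=0\oplus c_0(D/J)$ of $E$. As $E/N=D$, the algebra $A$ generates $E$.

We claim that $E=\Cmax(A)$. Let $\rho:A\to\B(H)$ be a representation. Its restriction to $N$ is a $*$-homomorphism. The subspace $H_1=\overline{\rho(N)H}$ is invariant for $\rho(A)$. It is in fact reducing, because
\[
\rho(a)^*\rho(k)=\rho(k^*a)^*=\rho(a^*k)\qquad(a\in A,\ k\in N).
\]
On $H_1$, the non-degenerate representation of $N$ extends to $E$, and this extension agrees with $\rho$ on $A$. On $H_1^\perp$, the map $\rho$ annihilates $N$. It is therefore the first coordinate map followed by the representation
\[
a\mapsto\rho\big(a,(q(a),q(a),\dots)\big)\big|_{H_1^\perp}
\]
of $A_0$. The latter extends to $D$. So $\rho$ extends to $E$, which proves the claim.

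The quotient of $E$ by the ideal $J\oplus0$ is given by $(d,(b_n))\mapsto(b_n)$. This map is completely isometric on $A$, since
\[
\|a\|=\|q(a)\|=\lim_n\|b_n\|
\]
for $(a,(b_n))\in A$, and likewise for matrices. Conversely, a boundary ideal of $E$ meets $N\subseteq A$ trivially. It therefore annihilates $N$, and so lies in $J\oplus0$. Hence $I_A=J\oplus0$.
\end{proof}

\begin{theorem}\label{thm:cone}
Let $B$ be a separable C*-algebra and let $J$ be an ideal of $C_0([0,1),B)$. Then $J$ is isomorphic to a full corner of $I_A$ for some separable operator algebra $A$. If $J\subseteq C_0((0,1),B)$, then $A$ can be chosen with $I_A\cong M_2(J)$. In particular, every open subset of $\Prim(B)\times[0,1)$ occurs.
\end{theorem}

\begin{proof}
After unitizing, we may assume that $B$ is unital. Let $T_2$ be the algebra of upper triangular $2\times2$ matrices. By \cite[Example 2.4]{Blecher},
\[
\Cmax(T_2)=\{f\in C([0,1],M_2)\ |\ f(0)\text{ is diagonal}\},
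\]
with $e_{12}$ embedded as $\sqrt t\,e_{12}$.

Put $A_0=T_2\otimes_{\min}B$. A representation of $A_0$ restricts to a $*$-representation of $B$ and a representation of $T_2$ that commutes with it. The range of the former is self-adjoint, so it also commutes with the extension of the latter to $\Cmax(T_2)$. Since $\Cmax(T_2)$ is nuclear, it follows that
\[
D:=\Cmax(A_0)=\{f\in C([0,1],M_2(B))\ |\ f(0)\text{ is diagonal}\}.
\]

Let $J'$ be the ideal of $D$ generated by $Je_{22}$. Evaluation at $1$ annihilates $J'$ and is completely isometric on $A_0$, so $J'$ is a boundary ideal. As $Je_{22}$ is an ideal of $e_{22}De_{22}$, it equals $e_{22}J'e_{22}$ and is a full corner of $J'$. If $J\subseteq C_0((0,1),B)$, then $J'=M_2(J)$. Now apply Proposition \ref{prop:ideal}.
\end{proof}

In particular, the primitive ideal space of every separable C*-algebra is a closed subset of a space that occurs. So the restriction in Theorem \ref{thm:main} is a global one, and cannot be seen in the lattices of covers below a given cover.

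Manifolds are understood to be Hausdorff, second countable and without boundary.

\begin{theorem}\label{thm:manifold}
The lattice of closed subsets of a smooth manifold $M$ is the lattice of C*-covers of a separable operator algebra if and only if $M$ has no compact component.
\end{theorem}

\begin{proof}
The first condition says that $M$ occurs. A compact component is a compact open set, so it is ruled out by Corollary \ref{cor:trap}.

Suppose that $M$ has no compact component. Then there is a smooth function $f:M\to(0,1)$ without critical points \cite{Hirsch,Phillips}. Choose a smooth vector field $v$ with $vf=1$. Let $Y$ be the space of maximal integral curves of $v$ with the quotient topology, which need not be Hausdorff. The quotient map $p:M\to Y$ is open.

Since $f$ is strictly increasing along integral curves, the continuous map
\[
(p,f):M\to Y\times(0,1)
\]
is injective. The manifold has a base of flow boxes $S\times(a,b)$, where $S$ is open in a level set of $f$ and $f$ is the second coordinate. The image of such a box is the open set $p(S)\times(a,b)$. Thus $M$ is homeomorphic to an open subset of $Y\times(0,1)$.

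By Theorem \ref{thm:cone}, it suffices to show that $Y\cong\Prim(B)$ for a separable C*-algebra $B$. We recall the standard construction; compare \cite{CHR}. For $S$ as above, $p$ maps $S$ homeomorphically onto $p(S)$. So $Y$ is covered by countably many open sets $O_i$ that are second countable, locally compact and Hausdorff. Let $B\subseteq\ell^\infty(Y,\K(\ell^2))$ be the closed span of the functions $ge_{ij}$, where $g\in C_0(O_i\cap O_j)$ is extended by zero. If $g\in C_0(O_i\cap O_j)$ and $g'\in C_0(O_j\cap O_k)$, then computing in $C_0(O_j)$ shows that
\[
gg'\in C_0(O_i\cap O_j\cap O_k)\subseteq C_0(O_i\cap O_k).
\]
Hence $B$ is a separable C*-algebra.

Evaluation at $y\in Y$ is an irreducible representation of $B$ on $\ell^2(\{i\,|\,y\in O_i\})$, and distinct points give distinct kernels. Every primitive ideal of $B$ fails to contain one of the hereditary subalgebras $C_0(O_i)e_{ii}$. The primitive ideals not containing $C_0(O_i)e_{ii}$ form an open set homeomorphic to $O_i$, and they are the kernels of the evaluations at the points of $O_i$. Therefore $\Prim(B)\cong Y$.
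\end{proof}

\section{Hausdorff spaces and the Cantor fan}\label{sec:fan}

Let $\mathcal C$ be the Cantor set. The \textit{Cantor fan} is $\mathcal C\times[0,1]$ with $\mathcal C\times\{0\}$ collapsed to a point. For a locally compact Hausdorff space $X$, we write $X^+=X\cup\{\infty\}$ for the one-point compactification. A map is \textit{proper} if the preimage of every compact set is compact.

\begin{theorem}\label{thm:fan}
For a second countable locally compact Hausdorff space $X$, the following are equivalent.
\begin{enumerate}
\item There are a separable operator algebra $A$ and a proper continuous surjection $X_A\to X$.
\item $C_0(X)$ embeds in the centre of the Shilov ideal of a separable operator algebra.
\item $X^+$ is a continuous image of the Cantor fan.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(3). Let $\phi:X_A\to X$ be as in (1), and put $\phi(\infty)=\infty$. Fix a metric $d$ on $X^+$. For $\eta>0$, let
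\[
C_\eta=\{z\in X\ |\ d(z,\infty)\ge\eta\}.
\]
Every point of the compact set $\phi^{-1}(C_\eta)$ has open neighbourhoods $U\Subset V$ such that $\phi(V)$ has diameter less than $\eta$. Finitely many of the sets $U$ cover $\phi^{-1}(C_\eta)$. Let $\delta(\eta)$ be the least of the corresponding numbers $\delta(U,V)$ from Theorem \ref{thm:main}, or $1$ if $C_\eta$ is empty. Every chain satisfying \eqref{eq:chain} then satisfies, for all $\eta$,
\begin{equation}\label{eq:metric}
\phi(x_i)\in C_\eta,\quad0\le t_l-t_i<\delta(\eta)\quad\Longrightarrow\quad d(\phi(x_i),\phi(x_l))<\eta .
\end{equation}

Let $\Gamma$ be the set of maps $\gamma:[0,1]\to X^+$ such that $\gamma(1)=\infty$ and
\[
d(\gamma(s),\gamma(t))\le4\eta\qquad\text{whenever }\eta>0\text{ and }|s-t|<\delta(\eta).
\]
It contains the constant path at $\infty$. By the Arzel\`a--Ascoli theorem, it is a compact metric space in the uniform metric. We claim that every $z\in X$ is the initial point of a path in $\Gamma$.

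Choose $x\in\phi^{-1}(z)$ and let $0<\varepsilon<d(z,\infty)$. Take a chain from $x$ that satisfies \eqref{eq:chain} and has mesh less than $\min\{\varepsilon,\delta(\varepsilon)\}$. Let $m$ be the first index with $\phi(x_m)\notin C_\varepsilon$, and put $z_i=\phi(x_{\min\{i,m\}})$. Then $z_0=z$ and $d(z_n,\infty)<\varepsilon$. By \eqref{eq:metric}, $d(z_i,z_{i+1})<\varepsilon$ for all $i$. We show that
\begin{equation}\label{eq:modulus}
\eta\ge\varepsilon,\quad0\le t_l-t_i<\delta(\eta)\quad\Longrightarrow\quad d(z_i,z_l)<4\eta .
\end{equation}
We may assume that $i<l\le m$. If $z_i\in C_\eta$, then \eqref{eq:metric} applies directly. If none of $z_i,\dots,z_l$ lies in $C_\eta$, then $d(z_i,z_l)<2\eta$. Otherwise, let $k>i$ be the first index with $z_k\in C_\eta$. Then
\[
d(z_i,z_l)\le d(z_i,z_{k-1})+d(z_{k-1},z_k)+d(z_k,z_l)<2\eta+\varepsilon+\eta .
\]
This proves \eqref{eq:modulus}.

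Define $\gamma_\varepsilon(t)=z_i$ for $t\in[t_i,t_{i+1})$, and $\gamma_\varepsilon(1)=z_n$. By \eqref{eq:modulus}, we have $d(\gamma_\varepsilon(s),\gamma_\varepsilon(t))<4\eta$ whenever $\varepsilon\le\eta$ and $|s-t|<\delta(\eta)-\varepsilon$. As $X^+$ is compact, the maps $\gamma_\varepsilon$ have a pointwise cluster point $\gamma$ as $\varepsilon\to0$. It belongs to $\Gamma$ and $\gamma(0)=z$, which proves the claim.

Every non-empty compact metric space is a continuous image of $\mathcal C$, so there is a continuous surjection $c\mapsto\gamma_c$ from $\mathcal C$ onto $\Gamma$. The map $(c,t)\mapsto\gamma_c(1-t)$ induces a continuous surjection from the Cantor fan onto $X^+$.

(3)$\Rightarrow$(2). Let $h$ map the fan continuously onto $X^+$. Then $X^+$ is path connected, so we may fix a path from $\infty$ to the image of the vertex. For $c\in\mathcal C$, follow this path, then the image of the segment $\{c\}\times[0,1]$, and then retrace both. This defines a continuous surjection $g:\mathcal C\times[0,1]\to X^+$ with $g(c,0)=g(c,1)=\infty$. Thus $f\mapsto f\circ g$ embeds $C_0(X)$ in $C_0(\mathcal C\times(0,1))$. The latter is the centre of $M_2(C_0(\mathcal C\times(0,1)))$, which is a Shilov ideal by Theorem \ref{thm:cone}.

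(2)$\Rightarrow$(1). Let $\iota$ embed $C_0(X)$ in the centre of a Shilov ideal, and let $J$ be the ideal generated by its range. By Proposition \ref{prop:ideal}, $\Prim(J)$ occurs. An irreducible representation of $J$ restricts to a non-zero character of $\iota(C_0(X))$. This defines a map $\phi:\Prim(J)\to X$ such that
\[
\|\iota(f)+P\|=|f(\phi(P))|\qquad(f\in C_0(X)).
\]
The preimage of $\{f\neq0\}$ is open by lower semicontinuity, so $\phi$ is continuous. Given a non-empty compact set $C\subseteq X$, choose $f\in C_0(X)$ with $0\le f\le1$ and $C=\{f=1\}$. Then
\[
\phi^{-1}(C)=\{P\ |\ \|\iota(f)+P\|\ge1\}
\]
is compact, and it is non-empty because $\|\iota(f)\|=1$. Hence $\phi$ is proper and surjective.
\end{proof}

Recall that a \textit{continuum} is a compact connected metric space. If $z$ is a point of a continuum $Z$, then $Z\setminus\{z\}$ has no non-empty compact open subset. So the condition coming from homotopy says nothing about the following lattices.

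\begin{corollary}\label{cor:continuum}
Let $Z$ be a continuum with more than one point, let $z\in Z$, and let $L$ be the lattice of closed subsets of $Z$ that contain $z$.
\begin{enumerate}
\item If $L$ is the lattice of C*-covers of a separable operator algebra, then $Z$ is a continuous image of the Cantor fan.
\item If $Z$ is arc-like, then $L$ is such a lattice if and only if $Z$ is an arc.
\end{enumerate}
\end{corollary}

\begin{proof}
The lattice $L$ is isomorphic to the lattice of closed subsets of $X=Z\setminus\{z\}$, and $X^+=Z$. So (1) follows from Theorem \ref{thm:fan}, applied to the identity map of $X$.

An arc-like continuum contains two points that lie in no proper subcontinuum \cite[Chapter XII]{Nadler}. If it is path connected, it is therefore an arc. Conversely, an arc with one point removed is homeomorphic to an open subset of $\{1,2\}\times[0,1)$, and so it occurs by Theorem \ref{thm:cone}.
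\end{proof}

The topologist's sine curve, the dyadic solenoid and the pseudo-arc are not path connected, so they are excluded by (1). The Warsaw circle is path connected, but it is excluded too. Indeed, paths from a fixed point to points far along its oscillating part must traverse arbitrarily many oscillations, so they do not form an equicontinuous family.

\begin{remark}
By \cite[Remark 5.9]{HRS}, every element of a Shilov ideal has connected spectrum. Nothing more can be said for normal elements. If $Z\subseteq\bbC$ is a continuum containing $0$, then $C_0(Z\setminus\{0\})$ embeds in the cone over $\mathcal O_2$ by \cite{Gabe}, and hence in a Shilov ideal by Theorem \ref{thm:cone}. Central elements behave differently. By Theorem \ref{thm:fan}, $Z$ is the spectrum of a central element of the Shilov ideal of a separable operator algebra exactly when it is a continuous image of the Cantor fan.
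\end{remark}

Theorem \ref{thm:fan} shows that, for Hausdorff spaces, we have found every obstruction that passes to proper continuous images. It does not show that every space satisfying (3) itself occurs. The simplest undecided case involves branching.

\begin{question}
Let $X$ be the union of three arcs joined at a common endpoint, with one of the three free endpoints removed. Does $X$ occur?
\end{question}

\end{document}
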